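# Anything Goes in the Intertemporal Aggregation of Choice Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what rationality implies for time-averaged choice when preferences depend on past consumption. In the standard model of habit formation, with a linear habit stock and i.i.d. taste shocks, it implies nothing. For every positive rate of habit persistence, every positive random choice rule is exactly the long-run choice frequency of a single agent. When habits are strong and persistent, two types of agents can generate any finite data set of prices and positive market shares in which two given goods each hold less than half the market. Restrictions return when only last period's choice matters, and we characterize them for menu data.

## 1 Introduction

The choice probabilities used in applied work are often averages over time. They are usually analyzed with the random utility model, although there is much evidence that what people buy today affects what they want tomorrow (Keane, 1997; Dubé, Hitsch, and Rossi, 2010). Turansick (2023) shows that such consumption dependence can make random utility a misspecified model of time averages. He characterizes the processes whose long-run distribution over preferences is the same at every menu, and leaves open how to work with aggregated data from other processes. An answer has to begin with the restrictions that replace those of random utility. We show that, as a rule, there are none.

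Our main model has been standard in the study of brand choice since Guadagni and Little (1983). The utility of a good is a taste shock plus a multiple of its habit stock, which is an exponentially weighted average of past consumption. Shocks are i.i.d. over time, and their distribution is the same at all menus and prices. Consuming a good raises the stock of that good alone. In each period the agent is a random utility maximizer, so her choice probabilities satisfy regularity and the law of demand.

To see how averaging can undo these properties, consider an agent who chooses among coffee, tea, and juice. A new habit is fragile for a while. If it survives, it becomes established and lasts a long time. A new coffee habit is broken by a wish for something else, which either rival satisfies. Say that its cumulative hazard is 15 whenever a rival is available. A new tea or juice habit is broken by wishes for specific goods, and each available rival adds 10 to its cumulative hazard.

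Suppose that all habits are started equally often and that established habits last equally long. Long-run shares are then proportional to survival probabilities. Against one rival, coffee has share $e^{-15}/(e^{-15}+e^{-10})<0.01$. Against both, it has share $e^{-15}/(e^{-15}+2e^{-20})>0.98$. The hazards are consistent with rationality, but the shares are far from regular.

Our first goal is to find out how far this goes. Theorem 1 shows that every positive random choice rule is exactly the time average of such an agent, whatever the positive rate of habit persistence. Theorem 2 is the counterpart for prices and market shares. Together they are analogous to the Sonnenschein–Mantel–Debreu theorem, with aggregation over time as the force that removes the structure of individual choice. Theorem 3 shows that the model of Turansick (2023) also places no restriction on time averages.

Our second goal is to find where restrictions return. Theorem 4 characterizes time averages when preferences depend only on last period's choice. In that case a weak form of regularity survives, as does the own-price law of demand. The boundary for menu data is sharp. Every restriction is lost if we allow any persistence in the habit stock, or general dependence on the last two choices.

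Section 2 sets out the model. Section 3 contains the anything-goes theorems, and Section 4 studies one period of memory. Section 5 discusses implications and the related literature. Proofs are in the appendices.

## 2 Model

### 2.1 Preliminaries

There is a finite set $X$ of $n\ge2$ alternatives. A menu is a subset of $X$ with at least two elements. We write $\Delta(A)$ for the probability vectors supported on $A$, and $e_x$ for the unit vector of $x$. The set of linear orders on $X$ is $\mathcal L(X)$, and $M(\succ,A)$ is the best element of $A$ under $\succ$.

A **random choice rule** assigns a vector $p(\cdot,A)\in\Delta(A)$ to each menu $A$. It is **positive** if $p(x,A)>0$ whenever $x\in A$. Unless we say otherwise, vectors are compared in the supremum norm and distributions in total variation.

### 2.2 Data Generating Process

**Definition 1.** A distribution $F$ of a vector $\epsilon\in\mathbb R^X$ is **diffuse** if it has a density and each difference $\epsilon(x)-\epsilon(y)$, $x\ne y$, has a bounded density. It is **admissible** if, in addition, its density is strictly positive.

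**Definition 2.** A **habit model** consists of a strength $\beta>0$, a persistence $\lambda\in[0,1)$, and an admissible $F$. Facing a fixed menu $A$ and a fixed price vector $q\in\mathbb R^X$, the agent follows

$$x_\tau=\arg\max_{x\in A}\ \{\epsilon_\tau(x)+\beta s_\tau(x)-q(x)\},\qquad s_{\tau+1}=\lambda s_\tau+(1-\lambda)e_{x_\tau},\tag{1}$$

where $s_0\in\Delta(X)$ and the $\epsilon_\tau$ are independent draws from $F$.

We call $s_\tau$ the **stock**. Permanent tastes are part of $F$, and shocks may be correlated across goods. As in Turansick (2023), the agent is myopic. When $\lambda=0$, the model is one of switching costs: the good chosen last period gets the bonus $\beta$.

**Lemma 1.** *In a habit model, the stock has a unique invariant distribution $\mu$, which is supported on $\Delta(A)$. From every initial stock, the vector of choice frequencies converges almost surely to $\int s\,d\mu$. This limit is continuous in $F$.*

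We call the limit the **long-run frequency**. A model **generates** a random choice rule $p$ if its long-run frequency at each menu $A$ is $p(\cdot,A)$. Prices are zero whenever we discuss random choice rules.

We also consider dependence on past consumption that is not additive.

**Definition 3.** A **transition function** $t$ maps last period's choice $x$ and preference $\succ$ to a full support distribution $t(x,\succ)$ of this period's preference. It is **state independent** if it depends only on $x$. A **two-lag function** maps the last two choices to a full support distribution of this period's preference.

In each case the agent chooses the best available alternative under her current preference. Each menu induces an ergodic finite Markov chain, so long-run frequencies are well defined. Our transition functions are the full support transition functions of Turansick (2023).

## 3 Anything Goes

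### 3.1 Menus

**Theorem 1.** *Fix any $\beta>0$ and $\lambda\in(0,1)$. Every positive random choice rule is generated by a habit model $(\beta,\lambda,F)$. Moreover, $F$ can be taken arbitrarily close to the distribution under which the $\epsilon(x)$ are independent and uniform on $[0,\beta\lambda]$.*

A single distribution $F$ serves all menus, and the fit is exact. Since habit models generate only positive rules, Theorem 1 is a complete description of their empirical content. The strength $\beta$ is a normalization here, but $\lambda$ is not, and it can be as small as we like.

The proof follows the example in the introduction. The hazard of breaking a new habit for $y$ is the total weight of those wishes that some available good satisfies. This is a very special function of the menu. However, Möbius inversion shows that any function of the menu has this form after we add a term that depends only on the size of the menu. We can therefore set the hazard equal to $-\log p(y,A)$ plus a term that is common to all $y\in A$. Survival probabilities are then proportional to $p(y,A)$.

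### 3.2 Prices

Market level data record the shares of a fixed set of goods at different prices. We now fix the menu to be $X$. The **long-run market demand** of a population is the average of its members' long-run frequencies.

Only price differences matter in (1). Accordingly, let $Q\subset\mathbb R^X$ be a nonempty compact set of price vectors, no two of which differ by a constant vector. Let $\bar q$ be the largest value of $|q(x)-q(y)|$ on $Q$.

**Theorem 2.** *Let $\lambda\in(1/2,1)$ and $\beta>3\bar q/\min\{2\lambda-1,1-\lambda\}$. Let $D:Q\to\Delta(X)$ be continuous and strictly positive. Suppose there are two goods whose shares under $D$ are each below $1/2$ throughout $Q$.*

*For every finite $Q_0\subseteq Q$ and every $\delta>0$, there is a population made up of two equally large types, $(\beta,\lambda,F_1)$ and $(\beta,\lambda,F_2)$, whose long-run market demand equals $D$ on $Q_0$ and is within $\delta$ of $D$ on $Q$.*

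The condition on shares requires $n\geq 3$ and holds in any market with two minor products. An analyst who cannot bound $\beta$ therefore has no test based on prices and shares. Long-run demand can rise with own price, and goods can be complements. Distinct price vectors can give identical shares, so the inversion of Berry (1994) can fail. None of this involves income effects.

In the construction, each type has one special good $c$. An agent who is attached to $y$ and tries an ordinary rival returns to $y$. If she tries $c$, she may end up attached to any other good. The length of her attachment to $y$ is then inversely proportional to the probability of trying $c$. This probability is monotone in prices, but ratios of such probabilities are unrestricted.

### 3.3 General Consumption Dependence

**Theorem 3.** *Let $p$ be a positive random choice rule.*

1. *For every $\delta>0$, $p$ is generated by a transition function such that $t(x,\succ)$ and $t(y,\succ)$ are within $\delta$ for all $x$, $y$, and $\succ$.*
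2. *For each menu $A$, let $T_A$ be a strictly positive stochastic matrix with stationary distribution $p(\cdot,A)$. There is a transition function under which, at every $A$, the long-run frequency of $x$ followed by $y$ is $p(x,A)T_A(x,y)$.*
3. *The rule $p$ is generated by a two-lag function.*

Without consumption dependence, a transition function generates a random utility model. Part 1 says that arbitrarily weak consumption dependence removes all of that model's restrictions. Part 2 says that observing consecutive choices at a fixed menu does not restore them. For instance, consecutive choices can look independent. Part 3 says that two periods of memory suffice, with no hidden state.

## 4 One Period of Memory

We now suppose that preferences depend only on last period's choice. Give each alternative $x$ in each menu $A$ a score $f(x,A)$. Take the occasions, across all menus, on which the agent last chose $y$, and let her choose again according to $\succ$. The total score changes by

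$$I_f(y,\succ)=\sum_{A\ni y}p(y,A)\,\big[f(M(\succ,A),A)-f(y,A)\big].$$

In a steady state the average score cannot drift upward. This suggests the following axiom.

**Axiom 1.** A random choice rule satisfies **no sure improvement** if there is no $f$ such that $I_f(y,\succ)\ge0$ for all $(y,\succ)$, with at least one strict inequality.

**Theorem 4.** *Let $p$ be a positive random choice rule and fix $\beta>0$. The following are equivalent.*

1. *$p$ is generated by a habit model $(\beta,0,F)$.*
2. *$p$ is generated by a state independent transition function.*
3. *$p$ satisfies no sure improvement.*

The axiom involves only observables and can be checked by linear programming. The theorem also shows that a single switching cost can mimic any dependence on the last choice. For example, time averages cannot distinguish a one-period preference for variety from inertia.

The next result shows that the one-period model has real content.

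**Proposition 1.**

1. *If $p$ satisfies the conditions of Theorem 4, then for all $x\in A$,*
$$p(x,A)\le\max_{y\in A\setminus\{x\}}p(x,\{x,y\}).\tag{2}$$
2. *In any population of habit models with $\lambda=0$, long-run market demand for a good is weakly decreasing in its own price.*

Regularity implies (2) with a minimum in place of the maximum. One period of memory weakens the minimum to a maximum, and longer memory removes the bound. The shares in the coffee example violate (2). They are impossible at $\lambda=0$ and possible at every $\lambda\in(0,1)$.

## 5 Discussion

Our results limit what can be learned from aggregated data. In the habit model, long-run frequencies on all menus say nothing about the value of $\lambda\in(0,1)$. Frequencies on all menus but one place no bound on the remaining menu. Predictions must therefore rest on further assumptions or other data. Candidates include a parametric form for the shocks, one period of memory, and menus that change while the same agent is observed.

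The habit models that we construct have long spells, and we do not bound how long an average must run before it is near its limit. We do not know whether Theorem 2 holds for a single agent or for $\lambda\le1/2$. We also do not treat forward-looking agents.

### 5.1 Related Literature

The closest paper is Turansick (2023), whose framework we use. His results give conditions on the transition function for the long-run distribution over preferences to be menu invariant. Ours describe the data that can arise whether or not it is. Axiom 1 rests on a theorem of the alternative, as does his no investment condition, but it restricts the data rather than the transition function.

Turansick (2024) and Frick, Iijima, and Strzalecki (2019) axiomatize dynamic random utility using histories of choices and menus. Crawford (2010) gives a revealed preference test of habits using consumption paths. Lu and Saito (2020) study time averages for forward-looking agents without consumption dependence.

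Several papers model choice probabilities as stationary distributions. Ragain and Ugander (2016) and Valkanova (2024) use Markov chains based on pairwise comparisons, and Perepelitsa (2019) uses a logit learning rule with finite memory. These models can violate standard axioms but keep a specific structure. In deterministic demand theory, von Weizsäcker (1971) and Pollak (1976) ask when the long-run demand of a myopic agent with habits maximizes a utility function.

The form of our conclusion comes from Sonnenschein (1973), Mantel (1974), and Debreu (1974). Haile, Hortaçsu, and Kosenok (2008) show that unrestricted shocks let quantal response equilibrium fit any single game. Here one distribution of shocks fits all environments together.

Our proofs borrow the use of rare shocks to select among absorbing states from Freidlin and Wentzell (1984) and Young (1993). Bergin and Lipman (1996) show that state-dependent mutation rates can select any invariant distribution of the unperturbed process. In our setting the mutations must come from utility maximization, with shocks that depend on neither the state nor the menu. Möbius inversion has been used in stochastic choice since Block and Marschak (1960) and Falmagne (1978). The Markov chain fact behind Proposition 1(2) is known; see Chien et al. (2004).

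## Appendix A. Preliminary Results

Throughout, $G$ is the standard normal distribution on $\mathbb R^X$, and $s^{yz}=\lambda e_y+(1-\lambda)e_z$.

We often use the following fact, which we call **repetition**. A shock that selects $y$ at $s$ also selects $y$ at $\lambda s+(1-\lambda)e_y$. This holds because choosing $y$ weakly raises $s(y)-s(x)$ for every $x$. In particular, choosing $y$ never lowers the probability of choosing it again.

### A.1 Proof of Lemma 1

We use a special case of the theorems of Barnsley et al. (1988) and Elton (1987). Suppose that a Markov chain on a compact metric space moves by applying one of finitely many strict contractions. Suppose also that the probabilities of these maps are Lipschitz in the state and bounded away from zero. Then the chain has a unique invariant distribution. From every initial state, time averages of continuous functions converge almost surely to their integrals.

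The stock moves by the contractions $s\mapsto\lambda s+(1-\lambda)e_x$, $x\in A$. Choices at $s$ and $s'$ differ only if some difference $\epsilon(x)-\epsilon(y)$ falls in an interval of length at most $2\beta\|s-s'\|$. So choice probabilities are Lipschitz. They are positive, and hence bounded away from zero. The cited result applies, and $\mu$ is supported on the closed invariant set $\Delta(A)$.

Since $(1-\lambda)e_{x_\tau}=s_{\tau+1}-\lambda s_\tau$, the time averages of $e_{x_\tau}$ and $s_\tau$ have the same limit. Finally, if $F_k\to F$, every weak limit point of the invariant distributions $\mu_k$ is invariant under $F$. It therefore equals $\mu$. ∎

### A.2 Three Lemmas

The first lemma turns uniform approximation into an exact fit.

**Lemma 2.** *Let $\mathcal B$ be the closed ball of radius $\rho$ around $p$ in a finite-dimensional affine space $E$. If $\Phi:\mathcal B\to E$ is continuous and $\|\Phi(r)-r\|\le\rho$ for all $r$, then $\Phi(r)=p$ for some $r\in\mathcal B$.*

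*Proof.* Apply Brouwer's theorem to $r\mapsto p+r-\Phi(r)$. ∎

**Lemma 3.** *Let $\Gamma$ be a finite partially ordered set, and let $0<\underline\phi\le\bar\phi$. There is a function $\sigma:\Gamma\to(0,\infty)$ with the following property. For every $\phi:\Gamma\to[\underline\phi,\bar\phi]$, the system*

$$\sum_{i'\le i}\omega(i')=\sigma(i)\phi(i)\qquad(i\in\Gamma)$$

*has a unique solution $\omega$, which is strictly positive and depends linearly on $\phi$.*

*Proof.* The system is triangular with unit diagonal. Choose $\sigma$ recursively so that $\underline\phi\,\sigma(i)>\bar\phi\sum_{i'<i}\sigma(i')$. By induction, $0<\omega(i)\le\bar\phi\,\sigma(i)$. ∎

For the next lemma, fix $\beta$, $\lambda$, and $A$, and take $\Delta(A)$ as the state space. Let diffuse distributions $F^0_\theta,F^1_\theta$ and a price vector $q_\theta$ depend continuously on a parameter $\theta$ in a compact metric space. Fix $Y\subseteq A$ and $\kappa\in(0,1/2)$, and let $L_y=\{s:s(y)\ge1-\kappa\}$. Assume the following when all shocks are drawn from $F^0_\theta$.

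- **(i)** For each $y\in Y$, the agent chooses $y$ almost surely at every $s\in L_y$.
- **(ii)** The stock enters $\bigcup_{y\in Y}L_y$ within a fixed number of periods with a probability that is bounded away from zero, uniformly in $\theta$ and the initial stock.

Let $H_\theta(s)\in\Delta(Y)$ give the probabilities of entering each $L_y$ from $s$. Define a stochastic matrix on $Y$ by $R_\theta(y,\cdot)=\mathbb E[H_\theta(s_1)]$, where $s_0=e_y$ and the first shock is drawn from $F^1_\theta$.

**Lemma 4.** *The function $H_\theta(s)$ is jointly continuous in $(\theta,s)$. Suppose that each $R_\theta$ has a unique stationary distribution $\pi_\theta$. Then, as $\eta\downarrow0$, the long-run frequency under the admissible distribution*

$$(1-\eta-\eta^2)F^0_\theta+\eta F^1_\theta+\eta^2G\tag{3}$$

*converges to $\pi_\theta$ uniformly in $\theta$.*

*Proof.* Under $F^0_\theta$, the time to enter some $L_y$ has a uniformly geometric tail. After that time, the stock converges geometrically to $e_y$. Hence $H_\theta(s)$ is the uniform limit of the continuous functions $\mathbb E[s_\tau\mid s_0=s]$, and is continuous. It also follows that every invariant distribution under $F^0_\theta$ is concentrated on $\{e_y:y\in Y\}$.

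Write $P^i_\theta$ for the transition operator under $F^i_\theta$. Take $\theta_k\to\theta$ and $\eta_k\downarrow0$, and let $\mu_k$ be the invariant distribution under (3). Pass to a subsequence with weak limit $\mu$. Then $\mu$ is invariant under $P^0_\theta$, so it puts some weights $\pi(y)$ on the points $e_y$, $y\in Y$.

We have $P^0_{\theta_k}H_{\theta_k}=H_{\theta_k}$. Invariance of $\mu_k$ therefore gives

$$\int\big(P^1_{\theta_k}H_{\theta_k}-H_{\theta_k}\big)\,d\mu_k=O(\eta_k).$$

In the limit, $\pi R_\theta=\pi$, so $\pi=\pi_\theta$. Thus $\int s\,d\mu_k\to\pi_\theta$. Uniqueness also implies $\pi_{\theta_k}\to\pi_\theta$. Since the sequence was arbitrary, convergence is uniform. ∎

## Appendix B. Proofs for Section 3

### B.1 Proof of Theorem 1

By rescaling the shocks, we may assume that $\beta=1$. Let $\mathcal B$ be a closed ball of random choice rules around $p$, with radius $\rho>0$ so small that all its members are positive. We construct admissible distributions, continuous in $r\in\mathcal B$, that generate rules within $\rho$ of $r$. Lemmas 1 and 2 then give the exact fit.

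The distributions will not depend on the menu. To analyze them we fix a menu $A$. There are finitely many menus, so all constants can be chosen to work for every $A$.

**Step 1: Baseline shocks.** Let $F_*$ have independent coordinates that are uniform on $[0,\lambda]$. Set

$$\gamma=\lambda(1-\lambda)/8,\qquad S_y=\{s\in\Delta(A):s(y)\ge1-\gamma\}.$$

Since $1-2\gamma>\lambda$, a baseline shock selects $y$ at every $s\in S_y$. At any stock, a good with the largest stock is selected with probability at least $1/n$. By repetition, (i) and (ii) hold for $F_*$ and the sets $S_y$, $y\in A$. Let $K(s)\in\Delta(A)$ give the probabilities of entering each $S_y$ under $F_*$. It is continuous by Lemma 4.

Define a stochastic matrix on $A$ by

$$\bar K(y,\cdot)=\frac1{|A|-1}\sum_{z\in A\setminus\{y\}}K(s^{yz}).$$

By symmetry, its off-diagonal entries share a value $k_A$. At $s^{yz}$, the good $z$ is selected when its shock is near $\lambda$ and all others are near zero. By repetition, $k_A>0$. For every $v\in\Delta(A)$,

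$$v(u)-(v\bar K)(u)=k_A\big(|A|\,v(u)-1\big).\tag{4}$$

**Step 2: Shocks that break only new habits.** Let $m$ be an integer so large that $\kappa=\lambda^m\le\gamma$. For $u\in X$ and nonempty $Z\subseteq X\setminus\{u\}$, let $F_{u,Z}$ be the distribution of $\bar\epsilon+\kappa\xi$. Here $\xi$ is uniform on $[0,1]^X$, and

$$\bar\epsilon(x)=\begin{cases}0&\text{if }x=u,\\ 1-3\kappa&\text{if }x\in Z,\\ 1/2&\text{otherwise.}\end{cases}$$

Consider such a shock at a stock $s\in S_y$. There are three cases.

- If $u\ne y$, then $y$ has utility at least $3/2-\gamma$ and every rival has at most $1+\gamma$. So $y$ is chosen.
- If $u=y$ and $Z\cap A=\emptyset$, every rival has utility at most $1/2+\kappa+\gamma<1-\gamma$. So $y$ is chosen.
- If $u=y$ and $Z\cap A\ne\emptyset$, the choice is $y$ or a member of $Z$. When $1-s(y)>4\kappa$, the utility of $y$ is below $1-3\kappa$, so a member of $Z$ is chosen. When $1-s(y)\le\kappa$, the utility of $y$ is at least $1-\kappa$ and that of each member of $Z$ is at most $1-\kappa$. So $y$ is chosen almost surely.

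**Step 3: Weights.** Fix $u$ and $r$. For nonempty $C\subseteq X\setminus\{u\}$, let $h(C)=-\log r(u,C\cup\{u\})$, and let $h(\emptyset)=0$. By Möbius inversion, there are unique numbers $\tilde w_r(u,Z)$ such that

$$\sum_{Z\subseteq C}\tilde w_r(u,Z)=h(X\setminus\{u\})-h\big((X\setminus\{u\})\setminus C\big)\qquad\text{for all }C\subseteq X\setminus\{u\}.$$

They are continuous in $r$, and $\tilde w_r(u,\emptyset)=0$. Subtract the equation for $C=X\setminus A$ from the equation for $C=X\setminus\{u\}$. For every menu $A\ni u$, this gives

$$\sum_{Z:\,Z\cap A\ne\emptyset}\tilde w_r(u,Z)=-\log r(u,A).$$

Choose $b$ so that $\tilde w_r(u,Z)+b\ge0$ for all $r\in\mathcal B$, $u$, and $Z$. For a constant $a>0$ to be fixed later, and for nonempty $Z$, set

$$w_r(u,Z)=\tilde w_r(u,Z)+b+a\,\mathbf 1\{|Z|=1\}.$$

For $y\in A$, the total weight of the shocks that can displace $y$ is

$$\Lambda_y=\sum_{Z:\,Z\cap A\ne\emptyset}w_r(y,Z)=a(|A|-1)+b\big(2^{n-1}-2^{n-|A|}\big)-\log r(y,A).\tag{5}$$

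Thus $e^{-\Lambda_y}$ is proportional to $r(y,A)$ across $y\in A$.

Let $W_r$ be the sum of all the weights. Take $m\ge2\max_rW_r$, and define

$$F^0_r=\Big(1-\frac{W_r}{m}\Big)F_*+\frac1m\sum_{u,Z}w_r(u,Z)F_{u,Z}.$$

By Steps 1 and 2, condition (i) holds with $Y=A$ and $\kappa=\lambda^m$. Condition (ii) also holds. A good with the largest stock is chosen $m$ times in a row with probability at least $(2n)^{-m}$, and this brings the stock into that good's set $L_y$. Let $H_r$ be the absorption function of Lemma 4.

**Step 4: Spells.** Run the process under $F^0_r$. A *$y$-spell* starts when the stock enters $S_y$ from outside. It is *broken* when another good is first chosen, and it is *permanent* if this never happens. The stock enters $L_y$ exactly when some $y$-spell is permanent.

In this step and the next, $o(1)$ refers to $m\to\infty$ with $a$ fixed. It is uniform in $r$ and in the history before the spell.

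At the start of a $y$-spell, $1-s(y)\in(\lambda\gamma,\gamma]$. At age $j$, that is, after $j$ further choices of $y$, we have $1-s(y)\in(\lambda^{j+1}\gamma,\lambda^j\gamma]$. Fix an integer $j_0$ with $\lambda^{j_0-1}\le\gamma/4$. By Step 2, the probability of a break at age $j$, given survival to that age, is

- exactly $\Lambda_y/m$ if $j\le m-j_0$,
- at most $\Lambda_y/m$ if $m-j_0<j<m$, and
- zero if $j\ge m$.

Therefore

$$\Pr(\text{a }y\text{-spell is permanent})=e^{-\Lambda_y}+o(1).\tag{6}$$

A break in favor of $z$ leaves the stock outside all the sets $S_u$. Indeed, the new stock of $y$ is at most $\lambda$, that of $z$ is at most $1-\lambda+\lambda\gamma$, and all others are at most $\gamma$. Each of these is below $1-\gamma$.

Fix $z\in A\setminus\{y\}$. Consider the event that the spell is broken by a shock from $F_{y,\{z\}}$ at an age between $\sqrt m$ and $m-j_0$. Its probability is at least

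$$\sum_{\sqrt m\le j\le m-j_0}\Big(1-\frac{\Lambda_y}m\Big)^j\frac am=\frac a{\Lambda_y}\big(1-e^{-\Lambda_y}\big)+o(1).$$

On this event, the new stock is within $\lambda^{\sqrt m}$ of $s^{yz}$. With probability $1-o(1)$, the next $\lceil\sqrt m\rceil$ shocks are all baseline shocks and the stock enters some $S_u$ during those periods. By continuity of $K$, the type of the next spell has distribution $K(s^{yz})+o(1)$.

Fix $\delta\in(0,1)$. By (5), we can choose $a$ so large that $a(|A|-1)(1-e^{-\Lambda_y})/\Lambda_y\ge1-\delta$ for all $r$ and $y$. Summing over $z$ gives

$$\Pr(\text{a }y\text{-spell is broken and the next spell is a }u\text{-spell})\ge(1-\delta)\bar K(y,u)-o(1).\tag{7}$$

**Step 5: Counting spells.** Start the process at $s^{yz}$ for distinct $y,z\in A$. This point lies outside all the sets $S_u$. Let $V_u$ be the expected number of $u$-spells. By (6), the total $V=\sum_uV_u$ is finite for large $m$. Let $v(u)=V_u/V$.

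Summing (7) over all spells and dividing by $V$ gives $v\ge(1-\delta)v\bar K-o(1)$ in each coordinate. Both $v$ and $v\bar K$ are probability vectors, so $\|v-v\bar K\|_1\le2\delta+o(1)$. By (4),

$$\sum_{u\in A}\big||A|\,v(u)-1\big|\le\frac{2\delta}{k_A}+o(1).\tag{8}$$

Summing (6) over all spells gives $H_r(s^{yz})(u)=V_u\big(e^{-\Lambda_u}+o(1)\big)$. These probabilities add up to one, and $e^{-\Lambda_u}$ is bounded away from zero for fixed $a$. By (5),

$$H_r(s^{yz})(u)=\frac{v(u)\,r(u,A)}{\sum_{x\in A}v(x)\,r(x,A)}+o(1).\tag{9}$$

The constant $k_A$ depends on none of $\delta$, $a$, and $m$. We choose $\delta$ small, then $a$ as in Step 4, and then $m$ large. By (8) and (9), we can ensure that

$$\|H_r(s^{yz})-r(\cdot,A)\|\le\rho/2\qquad\text{for all }r,\ A,\ y,\ z.\tag{10}$$

**Step 6: Long-run frequencies.** Apply Lemma 4 with $F^1_r=G$. At $e_y$, a shock from $G$ displaces $y$ with a probability $g\in(0,1)$ that does not depend on $y$. All rivals are equally likely to be chosen. Hence

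$$R_r(y,\cdot)=(1-g)e_y+\frac g{|A|-1}\sum_{z\in A\setminus\{y\}}H_r(s^{yz}).$$

By (10), this matrix is strictly positive, so it has a unique stationary distribution $\pi_r$. The stationarity equation says that $\pi_r$ is a convex combination of the vectors $H_r(s^{yz})$. It is therefore within $\rho/2$ of $r(\cdot,A)$.

For small $\eta$, the distribution (3) generates a rule within $\rho$ of $r$, for every $r\in\mathcal B$. By Lemmas 1 and 2, some $r$ yields exactly $p$. Finally, (3) is within $W_r/m+\eta+\eta^2$ of $F_*$, and this can be made arbitrarily small. ∎

### B.2 Proof of Theorem 2

Divide prices and shocks by $\beta$, so that we may take $\beta=1$. With $\alpha=\min\{2\lambda-1,1-\lambda\}/3$, we then have $\bar q<\alpha\le1/9$.

**Step 1: Splitting demand between the types.** We may assume that $Q_0$ is nonempty. Take continuous functions $\psi_{q_0}:Q\to[0,1]$, one for each $q_0\in Q_0$, with disjoint supports and $\psi_{q_0}(q_0)=1$. Let $\mathcal B$ be the closed ball of radius $\rho$ around $D|_{Q_0}$ in $\Delta(X)^{Q_0}$. For $r\in\mathcal B$, set

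$$D_r(\cdot,q)=D(\cdot,q)+\sum_{q_0\in Q_0}\psi_{q_0}(q)\big[r(\cdot,q_0)-D(\cdot,q_0)\big].$$

Let $c_1$ and $c_2$ be the two goods in the statement. Choose $\rho\in(0,\delta/2)$ so small that every vector within $\rho$ of a value of $D$ is strictly positive, with $c_1$ and $c_2$ coordinates below $1/2$.

Suppressing $q$, define $D^1_r(c_1)=0$, $D^1_r(c_2)=2D_r(c_2)$, and

$$D^1_r(x)=D_r(x)\,\frac{1-2D_r(c_2)}{1-D_r(c_1)-D_r(c_2)}\qquad(x\ne c_1,c_2).$$

Define $D^2_r$ by exchanging $c_1$ and $c_2$. Each $D^i_r$ is a probability vector that is positive except at $c_i$, and $D_r=(D^1_r+D^2_r)/2$.

It suffices to find, for each $i$, admissible distributions that are continuous in $r$ and whose long-run frequencies are within $\rho$ of $D^i_r$ throughout $Q$. Lemma 2 then gives an $r$ at which market demand equals $D$ on $Q_0$. At that $r$, it is within $2\rho$ of $D$ on $Q$.

Fix $i$, and write $c=c_i$ and $Y=X\setminus\{c\}$. Replace each $q$ by $q-q(c)\mathbf 1$. This map is a homeomorphism of $Q$ onto its image and does not affect choices. From now on, $q(c)=0$ and $\|q\|\le\bar q$.

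**Step 2: Baseline shocks.** Let $F^0$ have independent coordinates, with $\epsilon(c)$ uniform on $[-2,\lambda-\alpha]$ and every other coordinate uniform on $[0,2\alpha]$. It has three properties at every $q\in Q$.

*(a) Ordinary rivals do not break a habit.* A good $y\in Y$ is chosen with certainty if $s(y)-s(c)\ge\lambda$ and $s(y)-s(x)\ge2\lambda-1$ for all other $x$. This is because $\lambda>(\lambda-\alpha)+\bar q$ and $2\lambda-1>2\alpha+\bar q$. These conditions hold on $L_y$ for $\kappa=(1-\lambda)/2$, which gives (i). They also hold at $s^{yz}$ for $z\in Y\setminus\{y\}$. By repetition, the process started at such a point enters $L_y$ with certainty.

*(b) Some habit in $Y$ forms.* With probability at least $1/4$, we have $\epsilon(c)<-1-\alpha$, and then $c$ is not chosen. So at every stock some good in $Y$ is chosen with probability at least $1/(4n)$. Repetition gives (ii). Let $H_q$ be the absorption function.

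*(c) Trying $c$ can lead to any habit in $Y$.* At $s^{yc}$, the utility of $c$ can be near $1-\alpha$ while all others are below $\lambda+\alpha\le1-2\alpha$. So $c$ is chosen with positive probability. By repetition, the stocks of all goods in $Y$ fall below $\alpha$ with positive probability. At that point any $u\in Y$ is chosen when $\epsilon(u)$ is near $2\alpha$ and the other shocks are near their minima. By repetition, the stock then reaches $L_u$ with positive probability.

By (c), the stochastic matrix on $Y$ with rows $H_q(s^{yc})$ is strictly positive. By Lemma 4 it is continuous in $q$. Its stationary distribution $\nu_q$ is therefore positive and continuous. Define

$$\phi_{r,y}(q)=\frac{\nu_q(y)}{D^i_r(y,q)}\qquad(y\in Y).$$

These functions are uniformly continuous in $(r,q)$, bounded, and bounded away from zero.

**Step 3: Rare shocks.** Take $\zeta\in(0,1/9]$. Let $\Gamma$ be the set of points $q'\in\zeta\mathbb Z^X$ with $q'(c)=0$ and $\|q'\|\le\bar q+2\zeta$, ordered coordinatewise. Assign to each point of $\Gamma$ a nearest point of $Q$, and use it to define $\phi_{r,y}$ on $\Gamma$. Lemma 3 gives one function $\sigma$, and positive weights that are continuous in $r$, such that

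$$\sum_{q'\le q''}\omega_r(y,q')=\sigma(q'')\,\phi_{r,y}(q'')\qquad(y\in Y,\ q''\in\Gamma).\tag{11}$$

Let $W_r$ be the sum of these weights. To draw from $F^1_r$, first draw $(y,q')$ with probability $\omega_r(y,q')/W_r$. Then set

$$\epsilon=q'-e_y+\zeta\xi,$$

where $\xi$ is uniform on $[0,1]^X$.

At $e_u$ with $u\in Y\setminus\{y\}$, this shock selects $u$. Indeed, $u$ has utility at least $1-2\bar q-2\zeta$, every rival has at most $2\bar q+3\zeta$, and $4\bar q+5\zeta<1$.

At $e_y$, the term $-e_y$ cancels the stock. Apart from ties, $c$ is then chosen exactly when $q'\le\hat q$, where

$$\hat q(x)=\zeta\big\lfloor q(x)/\zeta+\xi(c)-\xi(x)\big\rfloor.$$

The random point $\hat q$ lies in $\Gamma$ and is within $2\zeta$ of $q$. Its distribution does not depend on $y$. By (11), the probability of choosing $c$ at $e_y$ under $F^1_r$ is

$$f_y=\frac{\mathbb E[\sigma(\hat q)\,\phi_{r,y}(\hat q)]}{W_r}=\frac{\mathbb E[\sigma(\hat q)]}{W_r}\,\phi_{r,y}(q)\,(1+o(1)).\tag{12}$$

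Here $o(1)$ refers to $\zeta\to0$. It is uniform in $(r,q)$, because the point of $Q$ assigned to $\hat q$ is within $4\zeta$ of $q$.

**Step 4: Long-run frequencies.** Apply Lemma 4 with $\theta=(r,q)$. By (a), any choice other than $c$ at $e_y$ leads back to $L_y$. Thus

$$R_\theta(y,\cdot)=(1-f_y)e_y+f_yH_q(s^{yc}).$$

This matrix is irreducible, and its stationary distribution is proportional to $\nu_q(y)/f_y$. By (12) and the definition of $\phi_{r,y}$, that distribution converges to $D^i_r(\cdot,q)$ uniformly as $\zeta\to0$. Choosing $\zeta$ small and then $\eta$ small gives the distributions required in Step 1. ∎

### B.3 Proof of Theorem 3

For a menu $B$ and $y\in B$, fix an order $\succ_{B,y}$ that ranks $X\setminus B$ first, then $y$, and then the rest of $B$. This order selects $y$ from a menu $A\ni y$ exactly when $A\subseteq B$.

*Part 2.* Let $E$ be the affine space of families $J=(J_A)$, where each $J_A$ is an $A\times A$ matrix whose entries sum to one and whose row and column marginals agree. Let $\mathcal B\subset E$ be a closed ball of strictly positive families around the target $J_A(x,y)=p(x,A)T_A(x,y)$. For $J\in\mathcal B$, let $T^J_A$ be $J_A$ with its rows normalized.

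Define $t^J(x,\succ)$ as follows. Let $B$ consist of $x$ and all alternatives ranked below it. If $|B|\ge2$, draw $y$ from $T^J_B(x,\cdot)$ and return $\succ_{B,y}$. Otherwise return $\succ$.

At a menu $A$, the chosen $x$ is the best element of $A$, so $B\supseteq A$. If $B\ne A$, then with positive probability $y\notin A$, and the next such set is a proper subset of $B$. The chain can therefore reach $\{\succ_{A,y}:y\in A\}$ from every state. This set is closed, and on it the chain moves according to $T^J_A$. So there is a unique stationary distribution, and consecutive choices have frequencies $J_A$.

Now mix $t^J$ with weight $\eta$ on the uniform distribution over orders. For $\eta>0$ the result has full support. The stationary distribution is unique for all $(J,\eta)\in\mathcal B\times[0,1]$, and hence continuous on this compact set. The frequencies of consecutive choices lie in $E$ and converge to $J$ uniformly as $\eta\to0$. Lemma 2 completes the proof.

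*Part 1.* Apply Part 2 with $T_A(x,y)=p(y,A)$. We may assume that $\delta<1$. Modify the resulting $t$ so that it is used with probability $\delta$, while the previous preference is kept otherwise. At each menu, the new transition matrix is a convex combination of the old one and the identity. The stationary distributions are unchanged, and the dependence on the last choice is at most $\delta$.

*Part 3.* Let $\mathcal B$ be a closed ball of positive rules around $p$. Apply Lemma 3 to the menus ordered by reverse inclusion, setting $r(y,A)=1$ for this purpose when $y\notin A$. This gives a function $\sigma$ and positive weights, continuous in $r$, with

$$\sum_{B\supseteq A}\omega_r(y,B)=\sigma(A)\,r(y,A)\qquad(y\in A).$$

For small $\eta>0$, define a two-lag function as follows. After every history, draw an order uniformly with probability $\eta^2$. The remaining probability depends on the last two choices.

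- After $(y,y)$, it goes to an order with $y$ first.
- After $(x,y)$ with $x\ne y$, where $y$ is the more recent choice, each $\succ_{B,y}$ with $B\ni y$ gets probability $\eta\,\omega_r(y,B)$. The rest is spread uniformly over the orders with $y$ last.

Fix $A$, and let $\mu$ be the stationary distribution of the last two choices. Let $v(y)=\sum_{x\ne y}\mu(x,y)$ and $V=\sum_yv(y)$. Stationarity at $(y,y)$ gives

$$\eta^2\Big(1-\frac1{|A|}\Big)\mu(y,y)=v(y)\Big[\eta\,\sigma(A)\,r(y,A)+\frac{\eta^2}{|A|}\Big].\tag{13}$$

In particular, $\eta^2\mu(y,y)=O(\eta)\,v(y)$. Stationarity at $(y,z)$, for $z\ne y$, then gives

$$\mu(y,z)=v(y)\Big[\frac1{|A|-1}+O(\eta)\Big].$$

Summing over $y\ne z$ and rearranging gives $v(z)=V[1/|A|+O(\eta)]$.

The long-run frequency of $y$ is $\mu(y,y)+v(y)$. By (13), it is proportional to $r(y,A)(1+O(\eta))$, uniformly in $r$. The frequencies are continuous in $r$, so Lemma 2 applies. ∎

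## Appendix C. Proofs for Section 4

### C.1 Proof of Theorem 4

Let $C$ be the matrix with rows $(y,\succ)$, columns $(x,A)$ for $x\in A$, and entries

$$C(y,\succ;x,A)=p(y,A)\big[\mathbf 1\{M(\succ,A)=x\}-\mathbf 1\{y=x\}\big].$$

Then $Cf=I_f$. View a state independent transition function $t$ as a row vector with entries $t(y)(\succ)$. It generates $p$ exactly when $tC=0$, since this equation says that each $p(\cdot,A)$ is stationary. Note that row $(y,\succ)$ of $C$ is zero if $\succ$ ranks $y$ first.

*(1) implies (2).* Let $t(y)$ be the distribution of the order induced by $\epsilon+\beta e_y$. It has full support.

*(2) implies (3).* We have $tCf=0$ and $t\gg0$. So $Cf\ge0$ implies $Cf=0$.

*(3) implies (1).* The theorem of Stiemke (1915) says that either some $f$ has $Cf\ge0$ and $Cf\ne0$, or some $\omega\gg0$ has $\omega C=0$. By the axiom, the second alternative holds.

Let $t^G$ be the transition function induced by $G$, and scale $\omega$ so that $\omega\gg t^G$. Let $F_{y,\succ}$ be the distribution of $\xi-\beta e_y$, where $\xi$ is uniform on the vectors in $[0,\beta/2]^X$ that induce $\succ$. After a choice of $y$, this shock induces $\succ$. After any other choice, it ranks that choice first.

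Let $F$ be the probability distribution proportional to

$$G+\sum_{y,\succ}\big[\omega(y,\succ)-t^G(y)(\succ)\big]F_{y,\succ}.$$

It is admissible. The transition function $t$ that it induces is a positive multiple of $\omega$, plus a vector supported on zero rows of $C$. Hence $tC=0$. ∎

### C.2 Proof of Proposition 1

*Part 1.* Let $P_A(y,x)$ be the probability of choosing $x$ from $A$ after $y$. For fixed $y$, this is a random utility model, so it is regular. Fix $x\in A$, and define

$$\ell=1-P_A(x,x)>0,\qquad o=\max_{y\in A\setminus\{x\}}\frac{p(x,\{x,y\})}{p(y,\{x,y\})}.$$

For $y\in A\setminus\{x\}$, regularity and stationarity at $\{x,y\}$ give

$$P_A(y,x)\le P_{\{x,y\}}(y,x)=\frac{p(x,\{x,y\})}{p(y,\{x,y\})}\,P_{\{x,y\}}(x,y)\le o\,\ell.$$

The last step uses $P_{\{x,y\}}(x,x)\ge P_A(x,x)$. Stationarity at $A$ now gives

$$p(x,A)\,\ell=\sum_{y\in A\setminus\{x\}}p(y,A)P_A(y,x)\le\big(1-p(x,A)\big)\,o\,\ell.$$

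Thus $p(x,A)\le o/(1+o)$, which is (2).

*Part 2.* For one agent, the long-run frequency of $x$ is the reciprocal of the mean return time to $x$. That mean is the sum, over $\tau\ge0$, of the probability of avoiding $x$ for $\tau$ periods after choosing it. Each such probability is a sum of products of transition probabilities into goods other than $x$. Raising the price of $x$ weakly raises all of these transition probabilities. The frequency of $x$ therefore weakly falls, and so does its average over the population. ∎

## References

Barnsley, M., S. Demko, J. Elton, and J. Geronimo (1988): "Invariant Measures for Markov Processes Arising from Iterated Function Systems with Place-Dependent Probabilities," *Annales de l'Institut Henri Poincaré B*, 24, 367–394.

Bergin, J. and B. Lipman (1996): "Evolution with State-Dependent Mutations," *Econometrica*, 64, 943–956.

Berry, S. (1994): "Estimating Discrete-Choice Models of Product Differentiation," *RAND Journal of Economics*, 25, 242–262.

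Block, H. and J. Marschak (1960): "Random Orderings and Stochastic Theories of Responses," in *Contributions to Probability and Statistics*, Stanford University Press.

Chien, S., C. Dwork, R. Kumar, D. Simon, and D. Sivakumar (2004): "Link Evolution: Analysis and Algorithms," *Internet Mathematics*, 1, 277–304.

Crawford, I. (2010): "Habits Revealed," *Review of Economic Studies*, 77, 1382–1402.

Debreu, G. (1974): "Excess Demand Functions," *Journal of Mathematical Economics*, 1, 15–21.

Dubé, J.-P., G. Hitsch, and P. Rossi (2010): "State Dependence and Alternative Explanations for Consumer Inertia," *RAND Journal of Economics*, 41, 417–445.

Elton, J. (1987): "An Ergodic Theorem for Iterated Maps," *Ergodic Theory and Dynamical Systems*, 7, 481–488.

Falmagne, J.-C. (1978): "A Representation Theorem for Finite Random Scale Systems," *Journal of Mathematical Psychology*, 18, 52–72.

Freidlin, M. and A. Wentzell (1984): *Random Perturbations of Dynamical Systems*, Springer.

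Frick, M., R. Iijima, and T. Strzalecki (2019): "Dynamic Random Utility," *Econometrica*, 87, 1941–2002.

Guadagni, P. and J. Little (1983): "A Logit Model of Brand Choice Calibrated on Scanner Data," *Marketing Science*, 2, 203–238.

Haile, P., A. Hortaçsu, and G. Kosenok (2008): "On the Empirical Content of Quantal Response Equilibrium," *American Economic Review*, 98, 180–200.

Keane, M. (1997): "Modeling Heterogeneity and State Dependence in Consumer Choice Behavior," *Journal of Business & Economic Statistics*, 15, 310–327.

Lu, J. and K. Saito (2020): "Repeated Choice: A Theory of Stochastic Intertemporal Preferences," Caltech Social Science Working Paper 1449.

Mantel, R. (1974): "On the Characterization of Aggregate Excess Demand," *Journal of Economic Theory*, 7, 348–353.

Perepelitsa, M. (2019): "A Model of Discrete Choice Based on Reinforcement Learning under Short-Term Memory," arXiv:1908.06133.

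Pollak, R. (1976): "Habit Formation and Long-Run Utility Functions," *Journal of Economic Theory*, 13, 272–297.

Ragain, S. and J. Ugander (2016): "Pairwise Choice Markov Chains," arXiv:1603.02740.

Sonnenschein, H. (1973): "Do Walras' Identity and Continuity Characterize the Class of Community Excess Demand Functions?" *Journal of Economic Theory*, 6, 345–354.

Stiemke, E. (1915): "Über positive Lösungen homogener linearer Gleichungen," *Mathematische Annalen*, 76, 340–342.

Turansick, C. (2023): "Intertemporal Aggregation of Choice Data with Consumption Dependent Preferences," arXiv:2302.05806.

Turansick, C. (2024): "Consumption Dependent Random Utility," arXiv:2412.05344.

Valkanova, K. (2024): "Markov Stochastic Choice," arXiv:2410.22001.

von Weizsäcker, C. C. (1971): "Notes on Endogenous Change of Tastes," *Journal of Economic Theory*, 3, 345–372.

Young, H. P. (1993): "The Evolution of Conventions," *Econometrica*, 61, 57–84.
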